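\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\ff{\mathfrak{f}}
\def\fp{\mathfrak{p}}
\def\ft{\mathfrak{t}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\area}{area}

\title{An elementary error term for counting $D_4$-quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
McGown and Tucker showed that there are $CX+O(X^{5/8+\eps})$ quartic fields with Galois group $D_4$ and absolute discriminant at most $X$. We give a short proof by counting lattice points in the plane. It yields the smaller error term $O(X^{3/5+\eps})$.
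\end{abstract}

\section{Introduction}\label{S:intro}

For a transitive group $G\subseteq S_n$, write $N_n(G,X)$ for the number of isomorphism classes of fields $K$ of degree $n$ with $|\Delta_K|\leq X$ whose normal closure has Galois group $G$. The growth of this function is predicted by Malle's conjecture (see~\cite{malle}). This note concerns the dihedral group $D_4\subseteq S_4$ of order $8$, and its purpose is to give a simple proof of the following.

\begin{theorem}\label{T:1}
For $\eps>0$ and $X\geq 1$,
$$
N_4(D_4,X)=CX+O_\eps(X^{3/5+\eps})\,,
\qquad
C=\frac12\sum_{[k:\Q]=2}\frac{1}{2^{r_2(k)}\Delta_k^2}\frac{\zeta_k^*(1)}{\zeta_k(2)}\,.
$$
\end{theorem}

In this formula $\zeta_k^*(1)$ is the residue at $s=1$ of the Dedekind zeta function $\zeta_k(s)$, and $r_2(k)$ is the number of complex places of $k$.

The asymptotic is due to Cohen, Diaz y Diaz, and Olivier (see~\cite{CDO}), whose error term was $O(X^{3/4+\eps})$. McGown and Tucker (see Theorem~1 of~\cite{MT}) lowered this to $O(X^{5/8+\eps})$. They start from the Selmer group calculations of~\cite{CDO}, express the number of quadratic extensions of a quadratic field through sums of ray class characters, and estimate those sums using the functional equation of Hecke $L$-series and the uniform Landau method of~\cite{LDTT}. More recently, in their work on smoothed counts of quartic fields, Shankar and Tsimerman (see Theorem~3.5 of~\cite{ST}) combined the Dirichlet series of~\cite{CDO} with the convexity bound. Their argument balances at $|\Delta_k|\approx X^{2/5}$, which also corresponds to the exponent $3/5$. Our contribution is therefore the proof more than the exponent.

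Like McGown and Tucker, we deduce Theorem~\ref{T:1} from a count of relative quadratic extensions that is uniform in the base field. Let $N_k(Y)$ be the number of quadratic extensions $K/k$ whose relative discriminant has absolute norm $N(\Delta_{K/k})\leq Y$. The main term below goes back to Datskovsky and Wright (see~\cite{DW}).

\begin{theorem}\label{T:relative}
Fix $1/2<\sigma<1$. For every quadratic field $k$ and every $Y>0$,
$$
N_k(Y)=\frac{1}{2^{r_2(k)}}\frac{\zeta_k^*(1)}{\zeta_k(2)}\,Y
+O_\sigma\!\left(|\Cl(k)[2]|\cdot|\Delta_k|^{\frac{1-\sigma}{2}}\log|\Delta_k|\cdot Y^\sigma\right),
$$
where $\Cl(k)[2]$ is the group of ideal classes with trivial square.
\end{theorem}

The proof imitates the count of quadratic fields over $\Q$, where one counts all the integers $b^2-4c$ and then removes square factors. Over $k$, the numbers $b^2-4c$ fill exactly four cosets of a plane lattice, however $2$ splits. We count them by area, with an error bounded by the perimeter. No Selmer groups, ray class characters, functional equations, or contour integrals appear. Since the estimate holds for all $Y>0$, the sieve and the sum over $k$ both converge absolutely, and neither has to be truncated or split into ranges. Beyond basic algebraic number theory, we quote only the class number formula, Gauss' genus theory, and an upper bound for the number of abelian quartic fields.

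The tools have their own history. The description of relative discriminants in Lemma~\ref{L:disc} is classical; see \S2 of~\cite{BS} for a recent account. Cutting the fundamental domain for the units into pieces of bounded shape is a device of Schmidt (see~\cite{schmidt}). It was developed by Widmer and Debaene (see~\cite{widmer, debaene}), and our treatment of shortest vectors in \S\ref{S:rel} is in the same spirit.

For other work on error terms for $D_4$-fields, see~\cite{AB, BFSV}. The papers~\cite{BFSV, MT} also treat quartic extensions of an arbitrary number field, which we do not consider here.

\section{Initial reduction}\label{S:initial}

A quartic field $K$ with a quadratic subfield $k$ has Galois group $D_4$, $C_4$, or $V_4$. In these three cases it has $1$, $1$, or $3$ quadratic subfields, and $2$, $1$, or $1$ conjugates in $\overline{\Q}$. Moreover $|\Delta_K|=\Delta_k^2N(\Delta_{K/k})$. Counting towers $K/k/\Q$ inside $\overline\Q$, as in~\cite{CDO}, gives
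$$
\sum_{[k:\Q]=2}N_k(X/\Delta_k^2)=2N_4(D_4,X)+N_4(C_4,X)+3N_4(V_4,X)\,.
$$
Both $N_4(C_4,X)$ and $N_4(V_4,X)$ are $O_\eps(X^{1/2+\eps})$ (see~\cite{baily, maki}), so
\begin{equation}\label{E:fields}
N_4(D_4,X)=\frac12\sum_{[k:\Q]=2}N_k(X/\Delta_k^2)+O_\eps(X^{1/2+\eps})\,.
\end{equation}

Until \S\ref{S:proof} we fix $\sigma\in(1/2,1)$ and a quadratic field $k$, with ring of integers $\cO$, unit group $U$, and class number $h$. We write $U^2$ for the group of squares of units. Ideals are nonzero, and $N(\alpha)=|N_{k/\Q}(\alpha)|$ for $\alpha\in k$. Implied constants depend only on $\sigma$.

\section{Relative quadratic extensions}

\subsection{Describing the discriminants}

For $\delta\in k^*$, let $K_\delta=k[x]/(x^2-\delta)=k\oplus k\sqrt\delta$. As $\delta$ runs through $k^*/(k^*)^2$, we obtain each quadratic extension of $k$ once, together with the algebra $k\times k$, which has ring of integers $\cO\times\cO$ and discriminant $\cO$. For a fractional ideal $\fa$ and for $\delta\in k^*$, put
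\begin{align*}
\cD(\fa)&=\{b^2-4c\;:\;b\in\fa,\ c\in\fa^2\}\,,\\
\ft_\delta&=\{y\in k\;:\;\tfrac12(x+y\sqrt\delta)\in\cO_{K_\delta}\text{ for some }x\in k\}\,.
\end{align*}
The set $\cD(\fa)$ is stable under $U^2$. The set $\ft_\delta$ is a fractional ideal isomorphic to $\cO_{K_\delta}/\cO$, and $\ft_{\alpha^2\delta}=\alpha^{-1}\ft_\delta$ for $\alpha\in k^*$.

\begin{lemma}\label{L:disc}
With this notation:
\begin{enumerate}
\item[(a)] $\cD(\fa)$ is the union of exactly four cosets of $4\fa^2$ in $\fa^2$;
\item[(b)] $\Delta_{K_\delta/k}=\delta\ft_\delta^2$;
\item[(c)] $\delta\in\cD(\fa)$ if and only if $(\fa\ft_\delta)^{-1}$ is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b,b'\in\fa$, the factors $b-b'$ and $b+b'$ of $b^2-b'^2$ are congruent modulo $2\fa$. If they lie in $2\fa$, their product lies in $4\fa^2$. If not, then at some prime $\fp$ both have valuation less than $v_\fp(2\fa)$, and their product is not in $4\fa^2$. So squaring is a well-defined injection $\fa/2\fa\to\fa^2/4\fa^2$. Since $|\fa/2\fa|=4$, this proves (a).

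By the Chinese remainder theorem in $\fa/2\fa$, the condition $\delta\in\cD(\fa)$ can be checked one prime at a time. To prove (b) and (c) we may therefore localize, and assume that $\fa=(a)$ and $\ft_\delta=(y)$. Then $\cO_{K_\delta}$ has a basis $1,\frac12(x+y\sqrt\delta)$, whose discriminant is $\delta y^2$. This gives (b). Finally, $(\fa\ft_\delta)^{-1}$ is integral exactly when $a^{-1}\in\ft_\delta$, that is, when $(b+\sqrt\delta)/(2a)$ is integral for some $b\in k$. This element has trace $b/a$ and norm $(b^2-\delta)/(4a^2)$, so it is integral exactly when $b\in\fa$ and $b^2-\delta\in4\fa^2$.
\end{proof}

\subsection{A formula for $N_k(Y)$}

Choose a set $\cA$ of representatives for the ideal classes of $k$, and define
$$
M_k(Y)=\sum_{\fa\in\cA}\#\Bigl(\{\delta\in\cD(\fa)\;:\;0<N(\delta)\leq N(\fa)^2\,Y\}/U^2\Bigr)\,.
$$
Let $N_k^+(Y)$ be the count $N_k(Y)$ with $k\times k$ included. Thus $N_k^+(Y)=N_k(Y)+1$ for $Y\geq1$, and $M_k$, $N_k$, $N_k^+$ all vanish for $Y<1$.

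\begin{lemma}\label{L:formula}
For $Y>0$ we have
$$
N_k^+(Y)=\sum_{\ff\subseteq\cO}\mu(\ff)\,M_k\bigl(Y/N(\ff)^2\bigr)\,.
$$
\end{lemma}

\begin{proof}
Consider the map
\begin{align*}
\cA\times k^*/U^2&\longrightarrow k^*/(k^*)^2\times\{\text{fractional ideals}\}\,,\\
(\fa,\delta)&\longmapsto(\delta,\ff)\,,\qquad \ff=(\fa\ft_\delta)^{-1}\,.
\end{align*}
The preimages of $(\delta,\ff)$ are the pairs $(\fa,\alpha^2\delta)$ with $\fa=\alpha(\ff\ft_\delta)^{-1}$. This equation is solvable for exactly one $\fa\in\cA$, and it determines $\alpha$ up to a unit. Hence the map is a bijection. By Lemma~\ref{L:disc}, we have $\delta\fa^{-2}=\Delta_{K_\delta/k}\ff^2$, and $\delta\in\cD(\fa)$ exactly when $\ff$ is integral. It follows that $M_k(Y)=\sum_{\ff\subseteq\cO}N_k^+(Y/N(\ff)^2)$. Now apply M\"obius inversion.
\end{proof}

\section{Lattice points in sectors}\label{S:lattice}

Embed $k$ in the Euclidean plane $k_\R$, which is $\C$ if $k$ is imaginary and $\R\times\R$ if $k$ is real. The norm extends to $k_\R$ as $N(x)=|x|^2$ or $N(x)=|x_1x_2|$, and in both cases $N(x)\leq\|x\|^2$. A fractional ideal $\fb$ becomes a lattice of covolume $2^{-r_2(k)}|\Delta_k|^{1/2}N(\fb)$. Multiplication by an element with $N(x)=1$ preserves area.

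We need two lemmas in order to estimate $M_k(Y)$. When the regulator is large, a fundamental sector for $U^2$ is long and thin. The first lemma replaces $U^2$ by a larger group whose sector is bounded independently of $k$.

\begin{lemma}\label{L:sector}
There is a group $\Gamma\subseteq\{x\in k_\R:N(x)=1\}$, containing $U^2$ with finite index $m$, and a fundamental domain $S$ for $\Gamma$ acting on $\{x\in k_\R: 0<N(x)\leq1\}$, such that:
\begin{enumerate}
\item[(a)] $S$ lies in the disc $\|x\|\leq3$, and its boundary is covered by $O(1)$ arcs of length $O(1)$;
\item[(b)] $hm\area(S)=4^{1-r_2(k)}|\Delta_k|^{1/2}\zeta_k^*(1)$;
\item[(c)] $\sum_{\gamma\in\Gamma}\|\gamma x\|^{-2\sigma}\ll N(x)^{-\sigma}$ whenever $N(x)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $k$ is imaginary, and let $w=|U|\leq6$. Take $\Gamma=U^2$ and $S=\{0<|x|\leq1,\ 0\leq\arg x<4\pi/w\}$, which has area $2\pi/w$. Then (a) and (c) are clear, and (b) is the class number formula $|\Delta_k|^{1/2}\zeta_k^*(1)=2\pi h/w$.

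Suppose $k$ is real, with regulator $R$, so that $U^2$ is generated by $(e^{2R},e^{-2R})$. Put $m=\lceil R\rceil$ and $\eta=e^{2R/m}$. Since $R\geq\log\frac{1+\sqrt5}{2}$, we have $2<\eta<8$. Let $\Gamma$ be generated by $g=(\eta,\eta^{-1})$. As $g$ multiplies the ratio $\rho(x)=|x_1/x_2|$ by $\eta^2$, we may take
$$
S=\{x\;:\;0<N(x)\leq1,\ \ \eta^{-1}\leq\rho(x)<\eta\}\,.
$$
This consists of four hyperbolic sectors, and (a) follows from the identity
$$
\|x\|^2=N(x)\bigl(\rho(x)+\rho(x)^{-1}\bigr)\,.
$$
In each quadrant the area element is $\frac12\,dN\,d\rho/\rho$, so $\area(S)=4\log\eta=8R/m$. Thus (b) is the class number formula $|\Delta_k|^{1/2}\zeta_k^*(1)=2hR$. In (c) we may assume $\eta^{-1}\leq\rho(x)<\eta$. The identity above then gives $\|g^jx\|^2\geq\eta^{2|j|-1}N(x)$ for all $j\in\Z$, and we sum a geometric series.
\end{proof}

The second lemma is the usual comparison of lattice points with area. Because $0\notin S$, it needs no additional $O(1)$ term.

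\begin{lemma}\label{L:count}
Let $\Lambda\subset k_\R$ be a lattice of covolume $\det\Lambda$, and let $\lambda=\lambda(\Lambda)$ be the length of a shortest nonzero vector. Then $\lambda^2\leq2\det\Lambda$, and for all $v\in\Lambda$ and $t>0$,
$$
\#\bigl((v+4\Lambda)\cap tS\bigr)=\frac{t^2\area(S)}{16\det\Lambda}+O\bigl((t/\lambda)^{2\sigma}\bigr)\,.
$$
\end{lemma}

\begin{proof}
Extend a shortest vector $v_1$ to a basis $v_1,v_2$ of $\Lambda$. After subtracting a multiple of $v_1$ from $v_2$, we have $|\langle v_1,v_2\rangle|\leq\lambda^2/2$. Since $\|v_2\|\geq\lambda$,
$$
\|av_1+bv_2\|^2\geq\lambda^2(a^2-|ab|+b^2)\geq\tfrac12\lambda^2(a^2+b^2)\qquad(a,b\in\R)\,.
$$
So the linear map $T(av_1+bv_2)=(a,b)$, which takes $\Lambda$ to $\Z^2$, multiplies lengths by at most $\sqrt2/\lambda$. In particular $1/\det\Lambda=|\det T|\leq2/\lambda^2$.

If $t<\lambda/3$, then $tS$ contains no point of $\Lambda$, and the main term is $O((t/\lambda)^2)$. This is acceptable because $2\sigma<2$.

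If $t\geq\lambda/3$, tile the plane with squares of side $4$ centered at the points of $T(v+4\Lambda)$. The number of centers in $T(tS)$ differs from $\area(T(tS))/16$ by at most the number of squares that meet the boundary of $T(tS)$. An arc of length $L$ meets $O(1+L)$ squares, so by Lemma~\ref{L:sector}(a) the error is $O(1+t/\lambda)$. This is acceptable because $2\sigma>1$.
\end{proof}

\section{Proof of Theorem~\ref{T:relative}}\label{S:rel}

Let $\gamma_1,\dots,\gamma_m$ represent $\Gamma/U^2$. The sets $\gamma_j^{-1}tS$ are disjoint, and their union is a fundamental domain for $U^2$ acting on $\{0<N(x)\leq t^2\}$. Hence
$$
M_k(Y)=\sum_{\fa\in\cA}\sum_{j=1}^m\#\bigl(\gamma_j\cD(\fa)\cap N(\fa)Y^{1/2}S\bigr)\,.
$$
By Lemma~\ref{L:disc}(a), the set $\gamma_j\cD(\fa)$ consists of four cosets of $4\Lambda$ in the lattice $\Lambda=\gamma_j\fa^2$, which has covolume $2^{-r_2(k)}|\Delta_k|^{1/2}N(\fa)^2$. Apply Lemma~\ref{L:count} to each coset. By Lemma~\ref{L:sector}(b), the main terms add up to
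$$
4hm\cdot\frac{Y\area(S)}{16\cdot2^{-r_2(k)}|\Delta_k|^{1/2}}=\frac{\zeta_k^*(1)}{2^{r_2(k)}}\,Y\,.
$$
Thus, for all $Y>0$,
\begin{equation}\label{E:M}
M_k(Y)=\frac{\zeta_k^*(1)}{2^{r_2(k)}}\,Y+O(B_kY^\sigma)\,,
\qquad
B_k=\sum_{\fa\in\cA}\sum_{j=1}^m\frac{N(\fa)^{2\sigma}}{\lambda(\gamma_j\fa^2)^{2\sigma}}\,.
\end{equation}

To bound $B_k$, we show that shortest vectors come from ideals of small norm. Put $Z=2|\Delta_k|^{1/2}$ and
$$
P(\fa)=\{\beta\in\fa^2\;:\;0<N(\beta)\leq ZN(\fa)^2\}\,.
$$
If $\gamma_j\beta$ is a shortest vector of $\gamma_j\fa^2$, then $N(\beta)\leq\|\gamma_j\beta\|^2\leq2\det(\gamma_j\fa^2)$, and so $\beta\in P(\fa)$. Together with Lemma~\ref{L:sector}(c), this gives
\begin{align*}
\sum_{j=1}^m\lambda(\gamma_j\fa^2)^{-2\sigma}
&\leq\sum_{j=1}^m\sum_{\beta\in P(\fa)}\|\gamma_j\beta\|^{-2\sigma}\\
&=\sum_{\beta\in P(\fa)/U^2}\ \sum_{\gamma\in\Gamma}\|\gamma\beta\|^{-2\sigma}
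\ll\sum_{\beta\in P(\fa)/U^2}N(\beta)^{-\sigma}\,.
\end{align*}
Each pair $(\fa,\beta U^2)$ yields an integral ideal $\fb=\beta\fa^{-2}$ of norm at most $Z$. Conversely, $\fb$ determines the class of $\fa^2$, which leaves at most $|\Cl(k)[2]|$ choices for $\fa$ and then at most $[U:U^2]\leq4$ choices for $\beta U^2$. The number of ideals of norm $n$ is at most the number $\tau(n)$ of divisors of $n$. Therefore
\begin{equation}\label{E:B}
B_k\ll|\Cl(k)[2]|\sum_{n\leq Z}\frac{\tau(n)}{n^\sigma}
\ll|\Cl(k)[2]|\cdot|\Delta_k|^{\frac{1-\sigma}{2}}\log|\Delta_k|\,,
\end{equation}
since $\sum_{ab\leq Z}(ab)^{-\sigma}\ll Z^{1-\sigma}\sum_{a\leq Z}1/a$.

Finally, substitute (\ref{E:M}) into every term of Lemma~\ref{L:formula}. We have $\sum_\ff\mu(\ff)N(\ff)^{-2}=1/\zeta_k(2)$ and $\sum_\ff N(\ff)^{-2\sigma}\leq\zeta(2\sigma)^2\ll1$, so
$$
N_k^+(Y)=\frac{1}{2^{r_2(k)}}\frac{\zeta_k^*(1)}{\zeta_k(2)}\,Y+O(B_kY^\sigma)\,.
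$$
As $0\leq N_k^+(Y)-N_k(Y)\leq Y^\sigma$, Theorem~\ref{T:relative} follows from (\ref{E:B}).\qed

\section{Proof of Theorem~\ref{T:1}}\label{S:proof}

We may assume $\eps<2/5$. Take $\sigma=3/5+\eps$, so that $\frac{1-\sigma}{2}-2\sigma=-1-\frac52\eps$. Genus theory gives $|\Cl(k)[2]|\leq2^{\omega(\Delta_k)-1}$, where $\omega$ counts distinct prime factors, and hence $|\Cl(k)[2]|\log|\Delta_k|\ll_\eps|\Delta_k|^\eps$. By Theorem~\ref{T:relative}, every quadratic field $k$ satisfies
$$
N_k(X/\Delta_k^2)=\frac{1}{2^{r_2(k)}\Delta_k^2}\frac{\zeta_k^*(1)}{\zeta_k(2)}\,X
+O_\eps\!\left(\frac{X^{3/5+\eps}}{|\Delta_k|^{1+\eps}}\right).
$$
Sum this over all $k$. A quadratic field is determined by its discriminant, so the errors add up to $O_\eps(X^{3/5+\eps})$. The left side vanishes for all but finitely many $k$, so the series of main terms converges as well, and its sum is $2CX$. Substituting into (\ref{E:fields}) proves Theorem~\ref{T:1}.\qed

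\begin{remark}
It may be surprising that a perimeter bound can replace Landau's method. Over a quadratic field, that method gives an error of about $|\Delta_k|^{1/3}Y^{1/3}$, but the squarefree sieve in~\cite{MT} raises it to about $|\Delta_k|^{1/3}Y^{1/2}$. After the sieve, only the power of $|\Delta_k|$ distinguishes the two approaches, and Theorem~\ref{T:relative} with $\sigma$ near $1/2$ gives about $|\Delta_k|^{1/4}Y^{1/2}$.
\end{remark}

\end{document}
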